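\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}[1]{\,\frac{d#1}{#1}}
\newcommand{\BS}{\Pi^{\mathrm{BS}}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Optimal paralinearization for a sub-Laplacian]{Paralinearization with an optimal remainder on a manifold with a sub-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a paralinearization formula for a sub-Laplacian at every regularity $s>d/p$. The remainder has $\min(s-d/p,1)$ more derivatives than in Bony's theorem (slightly fewer if $s-d/p=1$), and this is optimal. Neither doubling nor a Poincar\'e inequality is assumed. We also characterize the sub-Laplacians for which Bony's theorem holds, and we find the exact range in which it holds for the paraproduct of Bernicot and Sire.
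\end{abstract}

\maketitle
\tableofcontents

The linearization theorem of Bony \cite{Bony} and Meyer \cite{Meyer} states that if $f\in W^{s,p}(\R^d)$ with $s>d/p$, then $F(f)$ differs from the paraproduct of $f$ by $F'(f)$ by an element of $W^{2s-d/p,p}$. The usual proof rests on the fact that spectra add under multiplication. A replacement is available on compact Lie groups, where Shao \cite{Shao} proved the theorem for $p=2$, but not on a general manifold.

Paraproducts defined by a semigroup go back to Bernicot \cite{B} and Frey \cite{Frey}. Bernicot and Sire \cite{BS} used one of them, denoted here by $\BS$, on a doubling manifold with a Poincar\'e inequality and a sub-Laplacian whose Riesz transforms of all orders are bounded. The main theorem of the arXiv version of their paper is
$$F(f)-\BS_{F'(f)}(f)\in W^{2s-d/p,p}\qquad\text{for } f\in W^{s+\epsilon,p},\quad d/p<s<1.$$
Bernicot, Coulhon and Frey \cite{BCF} later treated Dirichlet spaces, and Bailleul and Bernicot \cite{BB1} treated H\"older spaces, in both cases at regularities below $1$.

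We remove the loss $\epsilon$ and the restriction $s<1$, and we improve the exponent $2s-d/p$ itself. We work under Assumption \ref{ass}, which involves only the semigroup. The paraproduct $\Pi$ is the inhomogeneous version of the one in \cite{BCF}. A \emph{paraproduct of order $\alpha$} means any bilinear map $(g,f)\mapsto T_g(f)$ that preserves the regularity of $f$ up to order $\alpha$ (Definition \ref{df:para}). Throughout, $p\in(1,\infty)$ is fixed, $F\in C^\infty(\R)$ satisfies $F(0)=0$, and $F$ is applied to real functions. We set
$$r:=s-d/p,\qquad \sigma:=2s-d/p .$$
Our main result uses a bound $(G)$ on the derivatives of the semigroup, which follows from the hypothesis of \cite{BS} on Riesz transforms.

\begin{thm}\label{thm:main}
Assume $(G)$ and let $s>d/p$. Put $\rho=\min(r,1)$ if $r\neq1$, and take any $\rho\in(0,1)$ if $r=1$. Then for every $f\in W^{s,p}$,
$$F(f)=\Pi_{F'(f)}(f)+w\qquad\text{with}\quad w\in W^{2s-d/p+\rho,\,p}.$$
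On $\R^d$, no paraproduct of order greater than $1+d/p$ gives a better exponent.
\end{thm}

For instance, $w\in W^{3s-2d/p,p}$ when $s<1+d/p$. Remainders of threefold regularity are known for expansions with additional terms involving $F''$; see Chemin \cite{Chemin} and Bailleul and Bernicot \cite{BB2}. Here no term is added. The gain is possible because $\Pi$ contains half of the interactions between comparable frequencies.

Condition $(G)$ cannot simply be dropped (Proposition \ref{prop:example}). The next result identifies what Bony's exponent requires. Property $(A_\alpha)$, defined in Section \ref{sec:pre}, says that $W^{\alpha,p}$ is an algebra uniformly at small scales.

\begin{thm}\label{thm:iff}
Let $s>d/p$.
\begin{itemize}
\item[(i)] Assume $(A_\alpha)$ for some $\alpha>\sigma$, or for $\alpha=\sigma$ if $p\le2$. Then $\Pi$ is a paraproduct of order $\alpha$, and $F(f)-\Pi_{F'(f)}(f)\in W^{\sigma,p}$ for all $f\in W^{s,p}$.
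\item[(ii)] Conversely, if some paraproduct $T$ of order $\sigma$ satisfies $f^2-2T_f(f)\in W^{\sigma,p}$ for all $f\in W^{s,p}$, then $(A_\sigma)$ holds.
\end{itemize}
\end{thm}

So Bony's theorem holds for all $s>d/p$ if and only if $(A_\alpha)$ holds for all $\alpha>d/p$. For $p\le2$ the equivalence is valid at each $s$. For $p>2$ we leave undecided at most one value of $s$, the one for which $\sigma$ is the supremum of the admissible $\alpha$.

Finally, the change of paraproduct is necessary.

\begin{thm}\label{thm:BS}
Assume $(G)$. If $d/p<s<1+d/p$, then $F(f)-\BS_{F'(f)}(f)\in W^{2s-d/p,p}$ for all $f\in W^{s,p}$. On $\R^d$ this is false for every $s\geq1+d/p$.
\end{thm}

For $F(u)=u^2$, the estimate with loss $\epsilon$ is stated without the restriction $s<1$ in \cite[Corollary 5.2]{BS}, and is quoted in that form in \cite[Theorem 2.2]{Li}. Proposition \ref{prop:BSneg} shows that it cannot hold when $s>1+d/p+\epsilon$.

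\section{Preliminaries: the sub-Laplacian and its semigroup}\label{sec:pre}

\subsection{The framework}
Let $M$ be a manifold with a smooth positive measure $\mu$. Let $X=(X_1,\dots,X_\kappa)$ be smooth real vector fields satisfying H\"ormander's condition, and let $L=-\sum_k X_k^2$. For a word $I=(i_1,\dots,i_n)$ we write $X_I=X_{i_1}\cdots X_{i_n}$ and $|I|=n$. The norm of $L^q(M,\mu)$ is $\|\cdot\|_q$.

\begin{ass}\label{ass}
\begin{itemize}
\item[(a)] For $1<q<\infty$, the operator $L$ with domain $\{u\in L^q: Lu\in L^q\}$ generates a semigroup $e^{-tL}$ on $L^q$, given by probability kernels independent of $q$.
\item[(b)] On each of these spaces, $L$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$.
\item[(c)] There is $d>0$ such that $\|e^{-tL}\|_{p\to\infty}\lesssim t^{-d/(2p)}$ for $0<t\le1$.
\end{itemize}
\end{ass}

This assumption is in force in the whole paper. H\"ormander's condition and part (a) make precise what we call a sub-Laplacian; by hypoellipticity, $e^{-tL}u$ is smooth. Part (b) is automatic for a symmetric semigroup \cite{Cowling}. In the setting of \cite{BS}, part (b) follows from \cite{DR}, and part (c) follows from the kernel bound and the lower bound on volumes.

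\subsection{Functional calculus}
We write $W^\beta=W^{\beta,p}$ for the domain of $L^{\beta/2}$ in $L^p$. For $0<h\le1$ we set
$$H:=h^2L,\qquad |u|_{\beta,h}:=\|u\|_p+h^\beta\|L^{\beta/2}u\|_p,\qquad \|u\|_{W^\beta}:=|u|_{\beta,1}.$$
The following facts are standard \cite{Haase}. Uniformly in $h$, we have $|u|_{\beta,h}\simeq\|(1+H)^{\beta/2}u\|_p$, and $|u|_{\beta,h}\lesssim|u|_{\alpha,h}$ for $\beta\le\alpha$. The spaces $W^\beta$ form a complex interpolation scale.

Fix $\omega<\pi/2$ larger than the angle of the calculus on $L^p$, and let $m:=\max(p,2)$. If $\chi$ is holomorphic for $|\arg z|<\omega$ and decays like a power at $0$ and at $\infty$, then
\begin{equation}\label{eq:LP}
\Big(\int_0^1\|\chi(H)u\|_p^m\dd h\Big)^{1/m}\lesssim\|u\|_p .
\end{equation}
Indeed, (b) and Khintchine's inequality bound $(\sum_j|\chi(4^{-j}\theta L)u|^2)^{1/2}$ in $L^p$ uniformly in $\theta$, and $L^p(\ell^2)\subset\ell^m(L^p)$.

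\subsection{Two additional conditions}
These are assumed only where stated.

\begin{df}
Condition $(G)$ holds if, for every word $I$,
$$\|X_Ie^{-tL}\|_{p\to p}\lesssim t^{-|I|/2},\qquad 0<t\le1 .$$
For $\alpha>d/p$, property $(A_\alpha)$ holds if $W^\alpha$ is stable under products and
$$|uv|_{\alpha,h}\lesssim h^{-d/p}\,|u|_{\alpha,h}\,|v|_{\alpha,h},\qquad 0<h\le 1.$$
\end{df}

By analyticity, $(G)$ holds if the local Riesz transforms $X_I(1+L)^{-|I|/2}$ are bounded on $L^p$.

\section{Examples}

\subsection{Lie groups}
A left-invariant sub-Laplacian on a connected unimodular Lie group satisfies Assumption \ref{ass} and $(G)$, with $d$ the local dimension. This follows from the small-time heat kernel bounds in \cite{Rob,VSC}. Groups of exponential growth are allowed.

\subsection{Manifolds of bounded geometry}
The Laplace--Beltrami operator of a complete manifold of bounded geometry also satisfies Assumption \ref{ass} and $(G)$; see \cite{Str}, \cite{CRT} and \cite[Section 2]{BS}. This includes hyperbolic spaces, which are not doubling.

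\subsection{Ricci curvature bounded from below}
Let $M$ be complete, with Ricci curvature bounded from below and $\inf_x\mu(B(x,1))>0$. By Nash's embedding theorem, its Laplacian is a sum of squares with $|Xu|=|\nabla u|$. Assumption \ref{ass} holds with $d=\dim M$, and the local Riesz transform of first order is bounded on every $L^q$ \cite{Bakry}. By Remark \ref{rem:first}, Theorem \ref{thm:iff}(i) applies for $d/p<s<1+d/(2p)$.

\section{Estimates in the Sobolev scale}

We begin with a substitute for Bernstein's inequalities.

\begin{lem}\label{lem:bern}
Let $p\le q\le\infty$ and $\gamma:=|I|+d/p-d/q<\beta$. If $I$ is empty, or if $(G)$ holds, then $\|X_Iu\|_q\lesssim h^{-\gamma}|u|_{\beta,h}$.
\end{lem}

\begin{proof}
Since
$$(1+H)^{-\beta/2}=\frac1{\Gamma(\beta/2)}\int_0^\infty\theta^{\beta/2}e^{-\theta}e^{-\theta H}\dd\theta,$$
it suffices to show that $\|X_Ie^{-tL}\|_{p\to q}\lesssim\min(t,1)^{-\gamma/2}$. We may take $t\le1$. For empty $I$ this follows from (c) and H\"older's inequality. In general, let $v=X_Ie^{-tL}u$. By $(G)$ and (a), $v\in W^{2k}$ and $|v|_{2k,\sqrt t}\lesssim t^{-|I|/2}\|u\|_p$ for every integer $k$. Apply the case of the empty word to $v$, with $2k>d/p$.
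\end{proof}

\begin{prop}\label{prop:GA}
Condition $(G)$ implies $(A_{2k})$ for every integer $k$ with $2k>d/p$.
\end{prop}

\begin{proof}
By density we may take $u,v\in\bigcap_\beta W^\beta$. The terms $uv$, $uL^kv$ and $vL^ku$ are controlled by $\|u\|_\infty\lesssim h^{-d/p}|u|_{2k,h}$ and the same bound for $v$. The other terms of $L^k(uv)$ are products $X_Iu\,X_Jv$ with $I,J$ nonempty and $|I|+|J|=2k$. Apply Lemma \ref{lem:bern} to the two factors, with $q=2kp/|I|$ and $q=2kp/|J|$. The resulting exponents $\gamma$ are $|I|+|J|d/(2kp)$ and $|J|+|I|d/(2kp)$. Both are less than $2k$, and their sum is $2k+d/p$.
\end{proof}

\begin{rem}\label{rem:first}
If $d/p<2$, then $(A_2)$ needs only $\|Xe^{-tL}\|_{2p\to2p}\lesssim t^{-1/2}$ for $t\le 1$. This bound and (c) give $\|Xu\|_{2p}\lesssim h^{-1-d/(2p)}|u|_{2,h}$ as in Lemma \ref{lem:bern}, which is all that the proof above uses when $k=1$.
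\end{rem}

The next lemma is a form of Franke's embedding \cite{Franke}. It allows us to reach the exact Sobolev exponents.

\begin{lem}\label{lem:sum}
Let $0<\tau<\alpha$ and $1<p_1<p$. Suppose that a measurable family $(w_h)_{0<h\le1}$ satisfies
$$|w_h|_{\alpha,h}+h^{d/p-d/p_1}\|w_h\|_{p_1}\le h^\tau a(h).$$
Then $\big\|\int_0^1w_h\dd h\big\|_{W^\tau}\lesssim\|a\|_{L^p(dh/h)}$.
\end{lem}

\begin{proof}
The integral converges absolutely in $L^p$. Put $v_h=L^{\tau/2}w_h$. We claim that
\begin{equation}\label{eq:two}
\|v_h\|_{q_i}\lesssim h^{d/q_i-d/p}a(h),\qquad i=0,1,
\end{equation}
for some $q_0<p<q_1$. As $|v_h|_{\alpha-\tau,h}\lesssim a(h)$, Lemma \ref{lem:bern} gives \eqref{eq:two} for $q_1$ close to $p$.

Next choose $\vartheta\in(\tau/\alpha,1)$, define $q_0$ by $1/q_0=(1-\vartheta)/p_1+\vartheta/p$, and take an integer $k\ge\alpha$. We have
$$v_h=C\int_0^\infty\theta^{-\tau}(1-e^{-\theta^2L})^kw_h\dd\theta,$$
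and H\"older's inequality gives
$$\|(1-e^{-\theta^2L})^kw_h\|_{q_0}\lesssim\|w_h\|_{p_1}^{1-\vartheta}\big(\min(1,\theta/h)^\alpha|w_h|_{\alpha,h}\big)^{\vartheta}.$$
Since $\vartheta\alpha>\tau$, integration in $\theta$ yields \eqref{eq:two} for $q_0$.

Write $1/p=(1-\eta)/q_0+\eta/q_1$ and $t=h^{d/q_0-d/q_1}$. Then \eqref{eq:two} reads
$$\max(\|v_h\|_{q_0},t\|v_h\|_{q_1})\lesssim t^\eta a(h).$$
The $J$-method for $(L^{q_0},L^{q_1})_{\eta,p}=L^p$ \cite[Chapters 3 and 5]{BL} gives $\|\int v_h\dd h\|_p\lesssim\|a\|_{L^p(dh/h)}$, and the same holds on every subinterval. We conclude because $L^{\tau/2}$ is closed.
\end{proof}

We now show that composition can be deduced from multiplication, at any order. For $\beta<2$ the argument is of the type used by C\'ordoba and C\'ordoba \cite{CC}.

\begin{prop}\label{prop:comp}
Let $\beta>d/p$, and suppose that the product is continuous on $W^\beta$. Let $n>\beta$ be an even integer, and let $G\in C^\infty(\R)$ with $G(0)=0$. For real $u\in W^\beta$,
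$$\|G(u)\|_{W^\beta}\le C\sum_{l=1}^n\|u^l\|_{W^\beta},$$
where $C$ is controlled by $\|u\|_\infty$ and the $C^n$ norm of $G$ on $[-\|u\|_\infty,\|u\|_\infty]$.
\end{prop}

\begin{proof}
Replacing $u$ by $e^{-\epsilon L}u$ and using weak compactness, we may assume that $u$ is smooth. By the Weierstrass theorem in $C^n$, we may assume that $G$ is a polynomial.

Put $\theta=\beta/2$. If $\theta$ is not an integer, every $v\in W^\beta$ satisfies, in $L^p$,
\begin{equation}\label{eq:frac}
L^\theta v=\lim_{\epsilon\to0}\frac1{\Gamma(-\theta)}\int_\epsilon^\infty\Big(e^{-tL}v-\sum_{0\le i<\theta}\frac{(-tL)^iv}{i!}\Big)\frac{dt}{t^{1+\theta}}.
\end{equation}
Indeed, the truncated integral equals $\chi(\epsilon L)L^\theta v$, where $\chi$ is bounded and holomorphic on the sector and $\chi(0)=\Gamma(-\theta)$. Along a subsequence, \eqref{eq:frac} holds outside a single null set for all $v=u^l$ with $1\le l\le\max(n,\deg G)$.

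Fix $x$ outside this set. For polynomials $P$ of degree at most $\max(n,\deg G)$, define the linear form
$$\Lambda(P)=L^\theta[P(u)-P(0)](x).$$
Suppose that $P$ vanishes to order $n$ at $u(x)$. Then $L^i[P(u)](x)=0$ for $0\le i\le\theta$, because $L^i$ is a differential operator of order $2i<n$. Hence $\Lambda(P)=0$ if $\theta$ is an integer. Otherwise, since $e^{-tL}1=1$,
$$\Lambda(P)=\lim\frac1{\Gamma(-\theta)}\int_\epsilon^\infty e^{-tL}[P(u)](x)\frac{dt}{t^{1+\theta}}.$$

Now write $G$ as its Taylor polynomial of degree $n-1$ at $u(x)$, plus a remainder $P$. On the range of $u$ we have $|P(y)|\le C(y-u(x))^n$. The positivity of $e^{-tL}$ therefore gives $|\Lambda(P)|\le C|\Lambda((\cdot-u(x))^n)|$. Expanding the powers of $y-u(x)$, we obtain
$$|L^\theta G(u)|(x)\le C\sum_{l=1}^n|L^\theta(u^l)|(x).$$
Together with $|G(u)|\le C|u|$, this proves the proposition.
\end{proof}

\section{Paraproducts built from the semigroup}

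\subsection{Definitions}
Fix an integer $N\ge2s$. When $(A_\alpha)$ is assumed, we also require $2N\ge\alpha$. As in \cite{BS}, let
$$\phi(z)=c\int_z^\infty y^{N-1}e^{-y}(1-e^{-y})\,dy,\qquad \phi(0)=1 .$$
This function is entire, it decays exponentially in the sector, and $\phi'(z)=O(z^N)$ at $0$. We set
$$P_h=\phi(H),\qquad Q_h=-h\partial_hP_h=-2H\phi'(H),\qquad P_h1=1,\quad Q_h1=0.$$

Let $\B$ be the Besov space $(L^p,W^\alpha)_{d/(p\alpha),1}$. By reiteration it does not depend on $\alpha>d/p$. The inequality $\|g\|_\B\lesssim\|g\|_p^{1-d/(p\alpha)}\|g\|_{W^\alpha}^{d/(p\alpha)}$ gives
\begin{equation}\label{eq:B}
\|g\|_\B\lesssim h^{-d/p}|g|_{\alpha,h}\qquad(\alpha>d/p,\ 0<h\le1).
\end{equation}
In particular, $W^s\subset\B$ for all $s>d/p$.

\begin{df}\label{df:para}
A paraproduct of order $\alpha$ is a bilinear map $(g,f)\mapsto T_g(f)$ that is bounded from $\B\times W^\beta$ to $W^\beta$ for all $0<\beta\le\alpha$.
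\end{df}

For example, Bony's paraproduct on $\R^d$ has every order, since $\B\subset L^\infty$.

\begin{df}
For $g\in\B+\R$ and $f\in W^\beta$, $\beta>0$, we set
\begin{equation}\label{eq:Pi}
\Pi_g(f):=P_1g\,P_1f+\int_0^1P_hg\,Q_hf\dd h=P_1g\cdot f+\int_0^1Q_hg\,(f-P_hf)\dd h .
\end{equation}
\end{df}

The two expressions agree by Fubini's theorem, since $P_hg=P_1g+\int_h^1Q_\theta g\dd\theta$. Differentiating $P_hf\,P_hg$ in $h$ gives, for $f,g\in W^s$,
\begin{equation}\label{eq:prod}
fg=\Pi_g(f)+\Pi_f(g)-P_1f\,P_1g .
\end{equation}

With $t=h^2$, the paraproduct of \cite{BS} is
\begin{equation}\label{eq:PiBS}
\BS_g(f)=\int_0^1\Big(-2\phi'(H)[HP_hf\cdot P_hg]+P_h[Q_hf\cdot P_hg]\Big)\dd h .
\end{equation}
In \cite{BS} the integral runs over $(0,\infty)$. The omitted part lies in $L^p$ in their setting. It then lies in every $W^\beta$, because $L^{\beta/2}$ produces a factor $h^{-\beta}$. So the truncation does not affect Theorem \ref{thm:BS}.

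\subsection{Boundedness and consequences}

\begin{prop}\label{prop:bdd}
Under $(A_\alpha)$, $\Pi$ is a paraproduct of order $\alpha$.
\end{prop}

\begin{proof}
If $g=g_0+g_1$, then $|Q_hg|_{\alpha,h}\lesssim\|g_0\|_p+h^\alpha\|g_1\|_{W^\alpha}$. By the definition of $\B$, it follows that
$$\|P_1g\|_{W^\alpha}+\int_0^1h^{-d/p}|Q_hg|_{\alpha,h}\dd h\lesssim\|g\|_\B .$$
The operator $f\mapsto Q_hg\,(f-P_hf)$ has norm $\lesssim h^{-d/p}|Q_hg|_{\alpha,h}$ on $L^p$, by Lemma \ref{lem:bern}. The same bound holds on $W^\alpha$, by $(A_\alpha)$ and the inequality $|f-P_hf|_{\alpha,h}\lesssim h^\alpha\|f\|_{W^\alpha}$. The second expression in \eqref{eq:Pi} thus has norm $\lesssim\|g\|_\B$ on both spaces, and we interpolate.
\end{proof}

\begin{cor}\label{cor:moser}
Assume $(A_\alpha)$ and let $d/p<s\le\beta\le\alpha$. Then the product is continuous on $W^\beta$. For smooth $G$ with $G(0)=0$ and real $u$,
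$$\|G(u)\|_{W^\beta}\le C(G,\|u\|_{W^s})\,\|u\|_{W^\beta}.$$
\end{cor}

\begin{proof}
By \eqref{eq:prod} and Proposition \ref{prop:bdd},
$$\|uv\|_{W^\beta}\lesssim\|u\|_{W^s}\|v\|_{W^\beta}+\|u\|_{W^\beta}\|v\|_{W^s}.$$
Hence $\|u^l\|_{W^\beta}\lesssim\|u\|_{W^s}^{l-1}\|u\|_{W^\beta}$ by induction on $l$, and Proposition \ref{prop:comp} applies.
\end{proof}

\section{Linearization theorems}

Fix $s>d/p$ and a real $f\in W^s$. In this section, constants may depend on $F$ and $\|f\|_{W^s}$. The symbol $c_h$ denotes a bounded function of $h\in(0,1]$ that belongs to $L^m(dh/h)$ and may change from line to line. Thus $c_h^2\in L^p(dh/h)$, and $c_h^2\in L^1(dh/h)$ if $p\le2$.

Applying \eqref{eq:LP} to $L^{s/2}f$, we get, for fixed $\alpha>s$ and $\beta>0$,
\begin{equation}\label{eq:env}
\|f-P_hf\|_p+h^\alpha\|P_hf\|_{W^\alpha}+|Q_hf|_{\beta,h}\le h^sc_h .
\end{equation}
Lemma \ref{lem:bern} and the identity $f-P_hf=\int_0^hQ_\theta f\dd\theta$ then give
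\begin{equation}\label{eq:envq}
\|Q_hf\|_q\le h^{r+d/q}c_h\quad(p\le q\le\infty),\qquad\|f-P_hf\|_\infty\lesssim h^r .
\end{equation}
We use the notation
$$u=P_hf,\qquad G=F'-F'(0),\qquad b_h=F'(u)-P_hF'(f)=G(u)-P_hG(f).$$
The functions $u$ are uniformly bounded in $W^s$, hence in $L^\infty$.

Following Meyer \cite{Meyer}, we integrate the derivative of $F(P_hf)$ with respect to $h$. This gives
\begin{equation}\label{eq:w}
w:=F(f)-\Pi_{F'(f)}(f)=F(P_1f)-P_1F'(f)\,P_1f+\int_0^1b_h\,Q_hf\dd h .
\end{equation}
Under $(A_\alpha)$ with $\alpha\ge s$, the first two terms belong to $W^\alpha$ by Corollary \ref{cor:moser}. It remains to estimate $b_h$.

\begin{lem}\label{lem:red}
Assume $(A_\alpha)$, and suppose that $|b_h|_{\alpha,h}\le h^{s+\rho}c_h$ for some $\rho\ge0$. Put $\tau=\sigma+\rho$. If $\tau<\alpha$, or if $\tau=\alpha$ and $p\le2$, then $w\in W^\tau$.
\end{lem}

\begin{proof}
By $(A_\alpha)$ and \eqref{eq:env}, $|b_hQ_hf|_{\alpha,h}\le h^\tau c_h^2$. If $\tau=\alpha$ and $p\le2$, the integral in \eqref{eq:w} therefore converges absolutely in $W^\alpha$.

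If $\tau<\alpha$, choose a finite $q>\max(p,p')$ and let $1/p_1=1/p+1/q$. By \eqref{eq:envq},
$$\|b_hQ_hf\|_{p_1}\le\|b_h\|_p\|Q_hf\|_q\le h^{\tau+d/q}c_h^2,$$
and Lemma \ref{lem:sum} applies.
\end{proof}

\subsection{Bony's exponent}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
(i) The first assertion is Proposition \ref{prop:bdd}. By Corollary \ref{cor:moser}, $G(f)\in W^s$, so \eqref{eq:env} also holds for $G(f)$. Hence
$$\|b_h\|_p\le\|G(u)-G(f)\|_p+\|G(f)-P_hG(f)\|_p\le h^sc_h .$$
By the same corollary,
$$h^\alpha\|b_h\|_{W^\alpha}\lesssim h^\alpha\|u\|_{W^\alpha}+h^\alpha\|P_hG(f)\|_{W^\alpha}\le h^sc_h .$$
We conclude by Lemma \ref{lem:red} with $\rho=0$.

(ii) The map $R_2(f,g)=fg-T_f(g)-T_g(f)$ is continuous from $W^s\times W^s$ to $L^p$. By polarization it takes its values in $W^\sigma$. By the closed graph theorem and uniform boundedness, it is continuous into $W^\sigma$. So for $f,g\in W^\sigma$,
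\begin{align*}
\|fg\|_{W^\sigma}&\lesssim\|f\|_\B\|g\|_{W^\sigma}+\|g\|_\B\|f\|_{W^\sigma}+\|f\|_{W^s}\|g\|_{W^s}\\
&\lesssim h^{-\sigma-d/p}|f|_{\sigma,h}|g|_{\sigma,h}.
\end{align*}
Here we used \eqref{eq:B}, the bound $\|f\|_{W^s}\lesssim h^{-s}|f|_{\sigma,h}$, and $2s=\sigma+d/p$. The estimate of $\|fg\|_p$ follows from Lemma \ref{lem:bern}.
\end{proof}

\subsection{The improved exponent}
The proof above estimates the two halves of $b_h$ separately. We now show that their leading terms cancel. A similar cancellation underlies the commutator estimate of Constantin, E and Titi \cite{CET}.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Property $(A_{2N})$ holds by Proposition \ref{prop:GA}, and $\sigma+\rho<3s<2N$. By Lemma \ref{lem:red}, it suffices to prove
\begin{equation}\label{eq:goal}
\|b_h\|_p+\|H^Nb_h\|_p\le h^{s+\rho}c_h .
\end{equation}

\step1 Derivatives of $u$.

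Let $I$ be nonempty, $p\le q\le\infty$ and $s_q=r+d/q$. From $u=P_1f+\int_h^1Q_\theta f\dd\theta$, Lemma \ref{lem:bern} and \eqref{eq:env}, we get
$$\|X_Iu\|_q\lesssim1+\int_h^1\theta^{s_q-|I|}c_\theta\dd\theta .$$
Young's inequality for the measure $dh/h$ gives the first of the following bounds, and direct integration gives the second:
\begin{align}
h^{|I|}\|X_Iu\|_q&\le h^{s_q}c_h&&\text{if }s_q<|I|,\label{eq:d1}\\
h^{|I|}\|X_Iu\|_q&\lesssim h^\gamma&&\text{if }\gamma\le\min(|I|,s_q),\text{ unless }\gamma=|I|=s_q.\label{eq:d2}
\end{align}
In particular,
\begin{equation}\label{eq:d3}
h^{|I|}\|X_Iu\|_\infty\lesssim h^\rho .
\end{equation}

\step2 Products of derivatives.

Let $y_h=h^K\prod_{l=1}^nX_{I_l}u$, where $n\ge2$, the words are nonempty, and $K=\sum|I_l|>2s$. We claim that
\begin{equation}\label{eq:y1}
\|y_h\|_p\le h^{s+\rho}c_h .
\end{equation}
For later use, we also claim that if $q\in[p,\infty]$, $1/\tilde p:=1/p+1/q<1$ and $r+d/q<1$, then
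\begin{equation}\label{eq:y2}
\|y_h\|_{\tilde p}\le h^{s+r+d/q}c_h^2 .
\end{equation}

Suppose first that some word, say $I_1$, has length greater than $s$. Estimate this factor in $L^p$ by \eqref{eq:d1} and the others by \eqref{eq:d3}. This gives \eqref{eq:y1}. For \eqref{eq:y2}, estimate the second factor in $L^q$ by \eqref{eq:d1} instead.

Otherwise $\lambda_l:=|I_l|/K\le s/K<1/2$ for all $l$. For \eqref{eq:y1} take $q=\infty$ and $\tilde p=p$. Put $q_l=\tilde p/\lambda_l$, so that $q_l\ge p$. Since $K>2s\ge2r+d/\tilde p$, we can choose $\gamma$ with
$$2r+d/\tilde p<\gamma<\min(K,\ rK/s+d/\tilde p).$$
Then $\lambda_l\gamma<\min(|I_l|,s_{q_l})$ for every $l$. By \eqref{eq:d2} and H\"older's inequality, $\|y_h\|_{\tilde p}\lesssim h^\gamma$. As $\gamma>s+r+d/q$, both claims follow.

\step3 Commutators.

Let $a=G'(u)$. By \eqref{eq:d3}, $h\|Xa\|_\infty+\|Ha\|_\infty\lesssim h^\rho$. For $y\in W^2$ we have
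$$[H,a]y=(Ha)y-2h^2Xa\cdot Xy,\qquad h\|Xy\|_p\lesssim|y|_{2,h},$$
the inequality coming from Lemma \ref{lem:bern}. So multiplication by $a$ preserves $W^2$, and $\|[H,a](1+H)^{-1}\|_{p\to p}\lesssim h^\rho$.

Let $\mathcal C$ be the boundary of $\{|\arg\zeta|<\omega\}\cup\{|\zeta|<1\}$. For $\zeta\in\mathcal C$, the operator
$$[(\zeta-H)^{-1},a]=(\zeta-H)^{-1}[H,a](\zeta-H)^{-1}$$
has norm $\lesssim h^\rho/|\zeta|$ on $L^p$. Cauchy's formula on $\mathcal C$ then yields
\begin{equation}\label{eq:comm}
\|[\chi(H),a]\|_{p\to p}\lesssim h^\rho
\end{equation}
for every entire $\chi$ that is a constant plus $O(1/|z|)$ in the closed sector.

\step4 Cancellation.

Write $y\equiv y'$ when $\|y-y'\|_p\le h^{s+\rho}c_h$, and let $v=f-u$. By Taylor's formula, \eqref{eq:env} and \eqref{eq:envq},
$$G(f)\equiv G(u)+av.$$
By the chain rule, $H^NG(u)-aH^Nu$ is a sum of products as in Step 2, with $K=2N$ and bounded coefficients. Hence
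$$H^NG(u)\equiv aH^Nu.$$
For $j\in\{0,N\}$, let $\chi_j(z)=z^{j-N}(1-\phi(z))$. Both $\chi_j$ and $z^j\phi$ are admissible in \eqref{eq:comm}. Since $\|H^Nu\|_p+\|v\|_p\le h^sc_h$, we obtain
\begin{align*}
H^jb_h&\equiv H^j(1-P_h)G(u)-H^jP_h(av)\\
&\equiv\chi_j(H)(aH^Nu)-H^jP_h(av)\\
&\equiv a\big(\chi_j(H)H^Nu-H^jP_hv\big)\\
&=a\,H^j\big((1-P_h)P_hf-P_h(1-P_h)f\big)=0 .
\end{align*}
This is \eqref{eq:goal}.
\end{proof}

\subsection{The paraproduct of Bernicot and Sire}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:BS}]
As in \cite{BS}, we differentiate $P_hF(P_hf)$ in $h$ and use $HF(u)=F'(u)Hu-h^2F''(u)|Xu|^2$. Comparing with \eqref{eq:PiBS}, we find
\begin{equation}\label{eq:wBS}
\begin{split}
F(f)-\BS_{F'(f)}(f)=P_1F(P_1f)&+\int_0^1\Big(P_h[b_hQ_hf]-2\phi'(H)[b_hHu]\Big)\dd h\\
&+2\int_0^1\phi'(H)\big[h^2F''(u)|Xu|^2\big]\dd h .
\end{split}
\end{equation}
Here $r<1$, so $\rho=r$. The first term lies in every $W^\beta$. By \eqref{eq:goal}, \eqref{eq:envq} and \eqref{eq:d3}, the first integrand has $W^\sigma$ norm $\lesssim h^{-\sigma}h^{s+r}h^r=h^r$, which is integrable for $dh/h$.

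For the last integral, write $\phi'(z)=z^N\chi(z)$, where $\chi$ is entire and decays exponentially in sectors. The integrand is $\chi(H)z_h$, with $z_h=H^N[h^2F''(u)|Xu|^2]$. This $z_h$ is a sum of products as in Step 2, with $K=2N+2$ and bounded coefficients. Apply \eqref{eq:y2} once with $q=\infty$, and once with a large finite $q$, for which we put $p_1=\tilde p$. We get
$$|\chi(H)z_h|_{2N,h}+h^{-d/q}\|\chi(H)z_h\|_{p_1}\le h^\sigma c_h^2 ,$$
and Lemma \ref{lem:sum} concludes the proof.
\end{proof}

\section{Optimality}

In the first two subsections $M=\R^d$ and $L=-\Delta$, and multilinear maps are extended to complex functions. We shall use the following family. Let $g_0\in C_c^\infty$ be real and equal to $x_1$ near $0$, and put
$$g_J(x)=\frac1J\int_{e^{-J}}^1h\,g_0(x/h)\dd h .$$
Then $g_J\in C_c^\infty$ and $g_J=x_1$ near $0$. By Lemma \ref{lem:sum},
\begin{equation}\label{eq:gJ}
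\|g_J\|_{W^{1+d/p}}\lesssim J^{1/p-1}\longrightarrow0\qquad(J\to\infty).
\end{equation}

\subsection{No paraproduct gives a better remainder}
The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:opt}
Let $T$ be a paraproduct of order $\beta>1+d/p$, and let $s>d/p$. Suppose that $f^2-2T_f(f)$ and $f^3-3T_{f^2}(f)$ belong to $W^\tau$ for all real $f\in W^s$. Then $\tau\le s+r+\min(r,1)$, and the inequality is strict if $r=1$.
\end{prop}

\begin{proof}
\step1 An approximate Leibniz rule.

By polarization and the closed graph theorem, the maps
\begin{align*}
R_2(f,g)&=fg-T_f(g)-T_g(f),\\
R_3(f,g,k)&=fgk-T_{gk}(f)-T_{fk}(g)-T_{fg}(k)
\end{align*}
are bounded from products of copies of $W^s$ to $W^\tau$. Since $W^s$ is an algebra, the same is true of
$$E(f,g,k):=R_3(f,g,k)-R_2(f,gk)=T_f(gk)-T_{fk}(g)-T_{fg}(k).$$

\step2 Moving the frequency from one argument to the other.

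Fix a nonzero real $\eta\in C_c^\infty(B(0,1))$. Let $\lambda,\nu\ge1$ and integers $K\ge2$, $n\ge1$ satisfy $n\nu=K\lambda$. Let $k\in C_c^\infty$ be equal to $e^{i\nu x_1}$ on $B(0,1/\lambda)$, and put
$$f_l=e^{il\nu x_1}\eta(\lambda x),\qquad 0\le l\le n.$$
Then $kf_l=f_{l+1}$, so
$$E(f_l,f_{n-1-l},k)=T_{f_l}(f_{n-l})-T_{f_{l+1}}(f_{n-1-l})-T_{f_0f_{n-1}}(k).$$
The sum over $0\le l<n$ telescopes, and we obtain
\begin{equation}\label{eq:tel}
f_0f_n=2T_{f_n}(f_0)+nT_{f_0f_{n-1}}(k)+R_2(f_0,f_n)+\sum_{l<n}E(f_l,f_{n-1-l},k).
\end{equation}

Choose a Schwartz function $\zeta$ with spectrum in the unit ball and $\int\eta^2\zeta=1$. The linear form
$$\ell(y)=\lambda^d\int y(x)e^{-iK\lambda x_1}\zeta(\lambda x)\,dx$$
satisfies $\ell(f_0f_n)=1$ and $|\ell(y)|\lesssim\lambda^{d/p}(K\lambda)^{-\gamma}\|y\|_{W^\gamma}$ for each $\gamma\ge0$. By \eqref{eq:B} with $h=1/(K\lambda)$, the functions $f_n$ and $f_0f_{n-1}$ have norm $\lesssim K^{d/p}$ in $\B$. Moreover $\|f_0\|_{W^\beta}\lesssim\lambda^{\beta-d/p}$ and $\|f_l\|_{W^s}\le C_K\lambda^r$.

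Apply $\ell$ to \eqref{eq:tel}, taking $\gamma=\beta$ for the first two terms on the right and $\gamma=\tau$ for the others. We get
\begin{equation}\label{eq:key}
1\lesssim K^{d/p-\beta}+(K\lambda)^{1+d/p-\beta}\frac{\|k\|_{W^\beta}}\nu+C_K\lambda^{s+r-\tau}\Big(1+\frac\lambda\nu\|k\|_{W^s}\Big),
\end{equation}
where the implicit constant does not depend on $K,\lambda,\nu,k$.

\step3 Choice of $k$.

First take $\nu=\lambda$ and $k(x)=k_0(\lambda x)$, with $k_0\in C_c^\infty$ equal to $e^{ix_1}$ on the unit ball. The first two terms of \eqref{eq:key} are $\lesssim K^{1+d/p-\beta}$. Fix $K$ so large that they can be absorbed. Then $1\lesssim\lambda^{s+2r-\tau}$ for all $\lambda\ge1$, so $\tau\le s+2r$.

Keep this $K$. Now fix $\nu$ and any $k\in C_c^\infty$ equal to $e^{i\nu x_1}$ near $0$, and let $\lambda\to\infty$ through multiples of $\nu$. The second term of \eqref{eq:key} tends to $0$. Hence $\tau\le s+r+1$, and equality forces $\|k\|_{W^s}\gtrsim\nu$ for all such pairs $(\nu,k)$.

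If $r=1$, this lower bound is false. Take $k=k_1e^{i\nu g_J}$, where $k_1\in C_c^\infty$ is fixed and equal to $1$ near $0$. By \eqref{eq:gJ} we may choose $J$ with $\|\nu g_J\|_{W^s}\le1$. Corollary \ref{cor:moser} then gives $\|k\|_{W^s}\lesssim1$, uniformly in $\nu$.
\end{proof}

\subsection{The paraproduct $\BS$ gains at most one derivative}
The following proposition, applied with $\tau=2s-d/p$, completes the proof of Theorem \ref{thm:BS}.

\begin{prop}\label{prop:BSneg}
Let $s>d/p$, and suppose that $f^2-2\BS_f(f)\in W^\tau$ for all real $f\in W^s$. Then $\tau\le s+1$, and the inequality is strict if $s\le1+d/p$.
\end{prop}

\begin{proof}
For $F(u)=u^2$ we have $b_h=0$. By \eqref{eq:wBS}, the remainder is $P_1[(P_1f)^2]+R(f,f)$, where $R$ is the bilinear multiplier with symbol
$$\mathfrak m(\xi,\eta)=-2\,\xi\cdot\eta\int_0^1\phi'(t|\xi+\eta|^2)\,\phi(t|\xi|^2)\,\phi(t|\eta|^2)\,dt .$$
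As before, the hypothesis implies $\|R(f,g)\|_{W^\tau}\lesssim\|f\|_{W^s}\|g\|_{W^s}$.

After the change of variable $t\mapsto t/\lambda^2$, we see that, as $\lambda\to\infty$,
$$\lambda\,\mathfrak m(\lambda e_1+\xi,\eta)\longrightarrow-2\eta_1\int_0^\infty\phi'\phi\,dt=\eta_1$$
locally uniformly, together with all derivatives. Let $\zeta$ and $g$ be Schwartz functions with compact spectra. Then $\lambda e^{-i\lambda x_1}R(e^{i\lambda x_1}\zeta,g)$ has spectrum in a fixed compact set and tends to $-i\zeta\,\partial_1g$ in the Schwartz space. Therefore
$$\lambda^{\tau-1}\big(\|\zeta\,\partial_1g\|_p+o(1)\big)\lesssim\lambda^s\big(\|\zeta\|_p+o(1)\big)\|g\|_{W^s}.$$
This gives $\tau\le s+1$. If equality holds, then $\|\partial_1g\|_\infty\lesssim\|g\|_{W^s}$, first for these $g$ and then, by density, for all Schwartz functions. For $s\le1+d/p$ this contradicts \eqref{eq:gJ}.
\end{proof}

\subsection{A sub-Laplacian for which Bony's theorem breaks down}
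Failures of the algebra property on fractals were found by Coulhon and Rogers \cite{CR}. The example below is smooth and uniformly elliptic.

On $\R^2$ with Lebesgue measure, fix a nonzero $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$, and set
$$b(y)=\sum_{n\ge2}\frac{\eta(y-4n)\cos(2^ny)}n,\qquad X_1=\sqrt{1+b(y)}\,\partial_x,\qquad X_2=\partial_y .$$
The operator $L=-\Delta-b\,\partial_x^2$ is symmetric and uniformly elliptic. Its heat kernel has Gaussian bounds, and doubling and the Poincar\'e inequality hold.

The coefficients are uniformly continuous, so the domain of $L$ in $L^q$ is the classical space $H^{2,q}$ for all $1<q<\infty$ \cite{Krylov}. Hence Assumption \ref{ass} holds with $d=2$. By interpolation, $W^{\beta,q}=H^{\beta,q}$ for $0\le\beta\le2$. In particular, the local Riesz transforms of first order are bounded on every $L^q$.

\begin{prop}\label{prop:example}
For this operator, $(A_2)$ holds and $(A_\alpha)$ fails for every $\alpha>2$. Consequently Bony's theorem holds for $2/p<s<1+1/p$. For $s>1+1/p$ it fails for every paraproduct of order $2s-2/p$.
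\end{prop}

\begin{proof}
Property $(A_2)$ follows from Remark \ref{rem:first}. Suppose that $(A_\alpha)$ holds for some $\alpha>2$. By Corollary \ref{cor:moser}, the product is continuous on $W^{2+\delta}$ for some $\delta\in(0,1)$.

Let $U\in C_c^\infty$ be equal to $x$ on $[-1,1]^2$, and put
$$U_n(x,y)=U(x,y-4n),\qquad u_n=(1+L)^{-1}(1-\Delta)U_n.$$
The sequence $u_n$ is bounded in $W^{2+\delta}$ and in every $H^{2,q}$. It follows that
$$L(u_n^2)=2u_nLu_n-2|\nabla u_n|^2-2b\,(\partial_xu_n)^2$$
is bounded in $H^{\delta,p}$. The first two terms on the right are bounded in $H^{1,p}$, because $Lu_n=(1-\Delta)U_n-u_n$. So $b\,(\partial_xu_n)^2$ is bounded in $H^{\delta,p}$.

On the other hand, $u_n-U_n=(1+L)^{-1}(b\,\partial_x^2U_n)$ tends to $0$ in every $H^{2,q}$, hence in $C^1$. With $\zeta_n=\eta(x)\eta(y-4n)\cos(2^ny)$, we obtain for large $n$
$$\frac1n\lesssim\int b\,(\partial_xu_n)^2\zeta_n\lesssim\|\zeta_n\|_{H^{-\delta,p'}}\lesssim2^{-n\delta},$$
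a contradiction. The remaining assertions follow from Theorem \ref{thm:iff}.
\end{proof}

\end{document}
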